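\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{On the Universality of Friendship:\\Existence and Convergence of\\Inoculation Equilibria on Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selfish players in the virus inoculation game always have a pure Nash equilibrium, and best responses find one in linearly many steps. Meier, Pignolet, Schmid and Wattenhofer let the players care about their neighbors, and left open whether equilibria still exist and how fast they are reached. This article answers both questions. We prove that any positive amount of friendship makes the game universal: identical players on an undirected, unweighted graph can simulate every directed threshold network, move for move. It follows that deciding the existence of a friendship equilibrium is $\mathcal{NP}$-complete, even at bounded degree. Deciding whether best responses converge is PSPACE-complete, convergence can take exponentially long under every order of play, and finding a mixed equilibrium is PPAD-hard. On the positive side, every forest has a friendship equilibrium, which can be computed in polynomial time. This is sharp, as a single cycle can destroy all equilibria. The results hold for absolute as well as relative friendship.
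\end{abstract}

\begin{keyword}
Game Theory, Social Networks, Existence of Equilibria, Best-Response Dynamics, Virus Propagation
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A person who gets vaccinated, or who secures a computer, also protects others. Selfish players ignore this benefit, and the outcome can be very costly for society. Real people, however, do care about some of the others, in particular about those they are in contact with. It is natural to hope that this concern leads a network to a better state.

Such a hope presupposes that the network settles in some state at all. For selfish players it does. In the inoculation game of Aspnes, Chang and Yampolskiy~\cite{acy}, a pure equilibrium exists on every graph and is reached after linearly many best responses. Meier, Pignolet, Schmid and Wattenhofer~\cite{mpsw} added a \emph{friendship factor} $F$, the weight that a player gives to the costs of its neighbors. They compared the resulting \emph{friendship Nash equilibria} (FNE) with the selfish ones. They obtained existence and convergence for a few topologies, such as cliques, stars and cycles. In thousands of simulations on small-world graphs the dynamics always converged, although a few times more slowly than for selfish players. They called this slowdown a price of friendship, and posed existence and convergence on general graphs as an open problem.

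We show that the benign behavior seen in these experiments does not hold in general, however small $F>0$ is.

\subsection{Our Contribution}

In a \emph{threshold network}, every node holds a bit and compares a weighted sum of the other bits with a threshold. Weights may have either sign, and the influence of $i$ on $j$ is unrelated to that of $j$ on $i$. The inoculation game seems much poorer. All players have the same costs, all edges are undirected and unweighted, and an inoculation can only benefit the others. Our main result (Theorem~\ref{thm:universal}) is that the game with friendship nevertheless contains every threshold network. Given a network, we build a graph with one player for each node. All further players have a dominant strategy, and the best responses of the designated players are exactly the update rules of the network.

For every fixed rational $F\in(0,1]$, and in both friendship models of~\cite{mpsw}, we derive the following.
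\begin{itemize}
\item \emph{Existence.} Deciding whether an FNE exists is $\mathcal{NP}$-complete, even if the degrees are bounded by a constant independent of $F$ (Theorem~\ref{thm:np}).
\item \emph{Convergence.} Deciding whether best responses lead from the unprotected network to an FNE is PSPACE-complete. There are $n$-player instances in which they do, but every order of play needs $2^{n^{\Omega(1)}}$ steps (Theorem~\ref{thm:conv}). The price of friendship is thus exponential in the worst case. For round-robin play from a given profile, the same holds at bounded degree (Theorem~\ref{thm:rr}).
\item \emph{Randomization.} Mixed equilibria exist by Nash's theorem, but finding even an approximate one is PPAD-hard (Theorem~\ref{thm:mixed}).
\end{itemize}

We also locate the point at which existence fails. Every forest has an FNE, and one can be found in polynomial time (Theorem~\ref{thm:forest}). In contrast, for every real $F\in(0,1]$ there is an instance with one cycle and maximum degree four that has none (Theorem~\ref{thm:cycle}). This example can be checked by hand and does not depend on the main construction.

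\subsection{Organization}

Section~\ref{sec:relwork} discusses earlier work, and Section~\ref{sec:model} defines the game. Section~\ref{sec:general} proves universality and $\mathcal{NP}$-completeness. Forests and graphs with one cycle are treated in Section~\ref{sec:special}. Section~\ref{sec:mixed} is devoted to mixed equilibria and Section~\ref{sec:convergence} to convergence. Section~\ref{sec:conclusion} lists open questions.

\section{Related Work}\label{sec:relwork}

The inoculation game is due to Aspnes et al.~\cite{acy}, who also showed that its Price of Anarchy is $\Theta(n)$. Moscibroda et al.~\cite{msw} added malicious players, and DiCicco et al.~\cite{dpr} determined the Price of Anarchy in terms of the maximum degree. The friendship models are those of Meier et al.~\cite{mpsw}. They prove that computing a best or a worst FNE is $\mathcal{NP}$-hard. Their reduction uses parameters for which equilibria always exist, so it has no bearing on existence.

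The closest earlier results are two non-existence results for other variants of the game. Chen, David and Kempe~\cite{cdk} let each player weigh its own cost against the cost of the \emph{whole society}, and show that pure equilibria may then fail to exist. Kumar, Rajaraman, Sun and Sundaram~\cite{krss} consider selfish players with individual costs and a virus that travels at most $d$ hops. Existence is $\mathcal{NP}$-complete to decide for $1<d<\infty$, but it is guaranteed for $d=\infty$, the case considered here. Neither result covers players who care about their neighbors.

Altruism is known to affect the existence of pure equilibria in other settings, including social context games~\cite{akt}, congestion games~\cite{hs} and networked public goods games~\cite{md}. Hardness results are also known for security games that mix strategic complements and substitutes~\cite{co}, for public goods on directed networks~\cite{pp}, and for the dynamics of graphical games~\cite{fp}. These models take player-specific payoffs or directed influence as part of the input. In our setting, the direction, sign and strength of every influence must be produced by an undirected graph alone.

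Several of our tools come from elsewhere. Orponen~\cite{orponen} showed that threshold networks can compute under arbitrary update orders. We give a self-contained simulation of this kind, based on the C-element of asynchronous circuit design~\cite{mb}. Our way of obtaining individual negations from one global sum resembles Berkowitz's treatment of slice functions~\cite{berkowitz}. The result on forests uses the theory of aggregative games with decreasing best responses, due to Kukushkin~\cite{kukushkin} and Dubey, Haimanko and Zapechelnyuk~\cite{dhz}. For mixed equilibria we reduce from the \textsc{Pure-Circuit} problem of Deligkas et al.~\cite{dfhm}.

\section{Model}\label{sec:model}

We recall the game and its two social versions, and then express all incentives through a single quantity.

\subsection{Virus Inoculation Game}

The players are the $n$ vertices of an undirected graph $G=(V,E)$. Each player is either \emph{secure}, at cost $C$, or \emph{insecure}. We identify a strategy profile with its set $U$ of insecure players. A virus starts at a uniformly random vertex. If that vertex is insecure, the virus infects its component in $G[U]$, and each infected player loses $L$. Thus the \emph{actual cost} $c_a(v,U)$ is $C$ for a secure player, and $Lk/n$ for an insecure player whose component has size $k$.

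Incentives depend on $C$ and $L$ only through
\[
T=Cn/L .
\]
We call any pair $(G,T)$ with $T>1$ a \emph{game}. We call it an \emph{instance} if also $T\le n$. Instances are the games in the range $L/n<C\le L$ considered in~\cite{mpsw}.

\subsection{Social Networks}

Let $F\in(0,1]$, and let $\Gamma(v)$ be the set of neighbors of $v$.

\begin{defn}[Perceived Cost~\cite{mpsw}]
The \emph{perceived cost} of $v$ is
\[
c_a(v,U)+\varphi_v\sum_{u\in\Gamma(v)}c_a(u,U),
\]
where $\varphi_v=F$ in the \emph{absolute} model and $\varphi_v=F/|\Gamma(v)|$ in the \emph{relative} model. A player is \emph{content} if switching its strategy does not lower its perceived cost. An \emph{FNE} is a profile in which all players are content.
\end{defn}

All statements below hold in both models. In a \emph{best-response sequence}, one discontented player switches in each step.

\begin{defn}[Risk]
Given $v$ and $U$, let $k$ be the size of the component of $v$ in $G[U\cup\{v\}]$. For an insecure neighbor $u$ of $v$, let $k_u$ be the size of the component of $u$ in $G[U\setminus\{v\}]$. The \emph{risk} of $v$ is
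\[
r_v=k+\varphi_v\sum_{u\in\Gamma(v)\cap U}(k-k_u).
\]
\end{defn}

The risk does not depend on the strategy of $v$ itself. The first part of the next lemma restates Lemmas~4.1 and~6.2 of~\cite{mpsw}.

\begin{lem}\label{lem:risk}
The perceived cost of $v$ when secure, minus its perceived cost when insecure, is $(T-r_v)L/n$. If $v$ has $d$ insecure neighbors, then
\begin{equation}\label{eq:tree}
k\le r_v\le k+\varphi_v\big((d-1)k+1\big),
\end{equation}
with equality on the right if the component of $v$ in $G[U\cup\{v\}]$ is a tree.
\end{lem}
\begin{proof}
If $v$ inoculates, its own cost changes from $Lk/n$ to $C=LT/n$. The cost of an insecure neighbor $u$ changes from $Lk/n$ to $Lk_u/n$, and secure neighbors are unaffected. This gives the first claim. For the second, each $k_u$ is less than $k$, and the components of the insecure neighbors cover $k-1$ vertices. Hence $\sum_u k_u\ge k-1$. In a tree these components are distinct, so equality holds.
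\end{proof}

An insecure player is therefore content if and only if $r_v\le T$, and a secure player if and only if $r_v\ge T$. We call $v$ \emph{passive} if $r_v<T$ in every profile, that is, if staying insecure is strictly dominant.

Our constructions first produce games in which $T$ exceeds the number of vertices. The following lemma turns them into instances.

\begin{lem}\label{lem:pad}
Let $(G,T)$ be a game on $\nu\ge2$ vertices with a passive leaf $z$, and let $T\ge\nu+3+4/F$. Each of the following operations gives an instance with $O(T)$ vertices and the same $T$.
\begin{enumerate}
\item[(a)] Add $\lceil T\rceil$ disjoint edges. The new players have risk at most $T-1$, and the risks of the old players are unchanged.
\item[(b)] Add a hub adjacent to $z$ and to $\lceil T\rceil$ new leaves. In every FNE the hub is secure and the new leaves are insecure. As long as they play in this way they are content, and the old players have the same best responses as in $G$.
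\end{enumerate}
\end{lem}
\begin{proof}
Note that $T\ge9$. In (a), the new players have risk at most $3$.

In (b), suppose that the hub is secure. Then the new leaves have risk $1$, so they strictly prefer to be insecure. If they all are, the hub has risk greater than $T$. Among the old players only the risk of $z$ can differ from its value in $G$, and it can only be smaller.

It remains to exclude an FNE in which the hub is insecure. Its component would have size $k\le T$, so some new leaf is secure. That leaf has risk $k+1+F\ge T$, whence $k\ge T-2$. So at least $k-\nu-1\ge4/F$ new leaves are insecure. The hub has degree less than $T+2$. Each of these leaves therefore adds at least $F(T-3)/(T+2)>F/2$ to its risk. The risk of the hub exceeds $k+2\ge T$, a contradiction.
\end{proof}

\section{General Analysis}\label{sec:general}

In this section and in Sections~\ref{sec:mixed} and~\ref{sec:convergence}, $F\in(0,1]$ is an arbitrary fixed rational number.

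\begin{defn}[Threshold Network]
A \emph{threshold network} on the nodes $1,\dots,m$ is given by integer weights $w_{ij}$ for $i\ne j$ and thresholds $b_i\in\mathbb{Z}+\frac12$. The \emph{drive} of node $i$ in a state $s\in\{0,1\}^m$ is
\[
\delta_i(s)=\sum_{j\neq i}w_{ij}s_j-b_i .
\]
Node $i$ \emph{wants} the value $1$ if $\delta_i(s)>0$, and the value $0$ otherwise. It is \emph{content} if it has the value it wants. A \emph{move} flips a discontented node, and a \emph{fixed point} is a state in which all nodes are content.
\end{defn}

The value $1$ will stand for \emph{insecure}. We attach all designated players to one very long path, and use two opposite effects.

The first effect is local. Suppose that a group of friends of $i$ is also adjacent to $j$. If $j$ is insecure, these friends are exposed to the long path whatever $i$ does. Then $i$ has less reason to inoculate. The strength of this effect is the number of friends of $i$ in the group, which is independent of the number of friends of $j$. This yields \emph{directed} positive weights.

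The second effect is global. An insecure player with a long pendant path enlarges the common component, and gives everybody more reason to inoculate. This subtracts the same amount from all weights leaving that player. The next lemma puts the two effects on the same scale.

\begin{lem}\label{lem:wiring}
Consider a threshold network with weights $w_{ij}=\mu_{ij}-h_j$. Here the $\mu_{ij}$ and the \emph{loads} $h_j$ are nonnegative integers, and $\mu_{ij}>0$ if and only if $\mu_{ji}>0$. Let the integer $R$ satisfy
\[
R\ge\sum_j h_j,\qquad R\ge\sum_{j\ne i}\mu_{ij},\qquad R\ge|b_i|+\tfrac12\qquad\text{for all }i .
\]
In time polynomial in $m$ and $R$, one can construct a game $(G,T)$ with $m$ designated players, called \emph{gates}, and a number $\sigma\ge200$, with the following properties.
\begin{enumerate}
\item[(i)] Every player other than a gate has risk at most $T-1$ in every profile.
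\item[(ii)] Suppose that all these players are insecure, and let $s_j=1$ if gate $j$ is insecure and $s_j=0$ otherwise. Then every gate $i$ satisfies
\[
\left|\frac{T-r_i}{\sigma}-\delta_i(s)\right|\le\frac7{20}.
\]
\item[(iii)] $G$ is connected and has maximum degree $20R^2$. The game satisfies the hypotheses of Lemma~\ref{lem:pad}, and $T$ is polynomial in $m$ and $R$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Parameters.} Let $D=20R^2$. All gates will have degree $D$. They thus share one coefficient $\varphi$, which is $F$ in the absolute model and $F/D$ in the relative model. Put $A=D+1/\varphi$. Let $q$ be the least integer with $q\ge\max\{10m(D+1),\,3/F\}$ for which $N=Aq$ is an integer. Set
\[
\sigma=\varphi N=(1+\varphi D)q,\qquad
T=\sigma\big(A-R-\tfrac12\big)=N(1+\varphi D)-\sigma\big(R+\tfrac12\big).
\]
In particular $\sigma\ge q\ge200$. Finally, let
\[
\beta_i=R+\tfrac12+h_i-b_i ,
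\]
which is an integer between $1$ and $3R$.

\emph{The graph.} Besides the gates, $G$ has four kinds of parts.
\begin{itemize}
\item The \emph{backbone} is a path with $N$ vertices. Gate $i$ is adjacent to $\beta_i$ of them, and no backbone vertex is adjacent to two gates. This is possible since $3Rm\le N$.
\item For each pair $\{i,j\}$ with $\mu_{ij}>0$ there is a \emph{link}, a path with $\mu_{ij}+\mu_{ji}$ vertices. Of these, $\mu_{ij}$ are adjacent to gate $i$ and the other $\mu_{ji}$ to gate $j$.
\item Gate $i$ is adjacent to the first vertex of its \emph{tail}, a path with $1+qh_i$ vertices.
\item Gate $i$ has $D-1-\beta_i-\sum_{j\ne i}\mu_{ij}\ge D-1-4R>0$ \emph{leaves}.
\end{itemize}
The gates are pairwise nonadjacent and have degree $D$. All other vertices have degree at most three. Call the gates, the link vertices, the leaves and the first vertices of the tails \emph{small}. Each small vertex is a gate or a neighbor of one, so there are at most $m(D+1)\le q/10$ of them. The number $\nu$ of vertices of $G$ therefore satisfies $\nu+1\le N+q(R+1)$.

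\emph{Proof of (i) and (iii).} By~\eqref{eq:tree}, a player of degree at most three has risk at most $\nu+\kappa(2\nu+1)$. Here $\kappa=F$ in the absolute model and $\kappa=F/3$ in the relative model. In both cases $\kappa\le\varphi D/3$. So the risk is at most
\[
(\nu+1)\big(1+\tfrac23\varphi D\big)\le N\big(1+\tfrac23\varphi D\big)+\sigma(R+1)
=T-\sigma\big(\tfrac D3-2R-\tfrac32\big)\le T-3\sigma .
\]
This proves (i). It also shows that $T\ge\nu+3\sigma\ge\nu+3+4/F$. The other claims in (iii) are immediate from the construction.

\emph{Proof of (ii).} Fix a gate $i$. When $i$ is insecure, its component consists of the backbone, the tails of the insecure gates, and some further small vertices. Hence
\[
k=N+qH+e,\qquad\text{where }H=h_i+\sum_{j\ne i}h_js_j\text{ and }0\le e\le q/10 .
\]
Since $Aq=N$, we obtain
\begin{equation}\label{eq:global}
Ak=N(A+H+\varepsilon_1),\qquad 0\le\varepsilon_1\le\tfrac1{10}.
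\end{equation}

Now let $i$ be secure. Some of its neighbors still lie in the component of the backbone, namely those on the backbone itself and those on links to insecure gates. Their number is
\[
g=\beta_i+\sum_{j\ne i}\mu_{ij}s_j\le4R ,
\]
and each of them has $N\le k_u\le N+qR+q/10$. The neighbor on the tail has $k_u\le qR+q/10$. Every other neighbor lies in a component of small vertices and has $k_u\le q/10$. Summing over all $D$ neighbors gives
\[
0\le\sum_u k_u-gN\le(g+1)qR+\frac{Dq}{10}\le5R^2q+\frac{Dq}{10}=\frac7{20}Dq .
\]
As $Dq\le N$, this means that
\begin{equation}\label{eq:local}
\sum_u k_u=N(g+\varepsilon_2),\qquad0\le\varepsilon_2\le\tfrac7{20}.
\end{equation}

All $D$ neighbors of $i$ are insecure, so $r_i=\varphi\,(Ak-\sum_u k_u)$. By~\eqref{eq:global} and~\eqref{eq:local}, $r_i/\sigma=A+H-g+\varepsilon_1-\varepsilon_2$. Consequently,
\begin{align*}
\frac{T-r_i}{\sigma}&=g-H-R-\tfrac12+\varepsilon_2-\varepsilon_1\\
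&=\sum_{j\ne i}(\mu_{ij}-h_j)s_j-b_i+\varepsilon_2-\varepsilon_1
=\delta_i(s)+\varepsilon_2-\varepsilon_1 .\qedhere
\end{align*}
\end{proof}

Every weight matrix can be written in the form required by the lemma. This gives our main result.

\begin{thm}\label{thm:universal}
Let a threshold network have $m$ nodes, and let its weights and thresholds be at most $W$ in absolute value. In time polynomial in $m$ and $W$, one can construct an instance of the inoculation game with properties (i) and (ii) of Lemma~\ref{lem:wiring}. In particular:
\begin{itemize}
\item its FNE correspond bijectively to the fixed points of the network;
\item from any profile in which only gates are secure, its best-response sequences are exactly the sequences of moves of the network.
\end{itemize}
\end{thm}
\begin{proof}
Let $h=\lceil W\rceil+1$, and put $h_j=h$ and $\mu_{ij}=w_{ij}+h\ge1$ for all $i\ne j$. Apply Lemma~\ref{lem:wiring} with $R=2mh$, and then Lemma~\ref{lem:pad}(a). By (i), all players other than the gates are passive. They are insecure in every FNE, and they never switch once they are insecure. As $|\delta_i(s)|\ge\frac12$, property (ii) shows that $T-r_i$ has the same sign as $\delta_i(s)$. By Lemma~\ref{lem:risk}, gate $i$ is content exactly when node $i$ is.
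\end{proof}

The degrees in this theorem grow with $m$, because every node carries a load. For the hardness of the existence problem, two loads are enough.

\begin{thm}\label{thm:np}
Deciding whether an instance has an FNE is $\mathcal{NP}$-complete, even for graphs of maximum degree at most $6480$.
\end{thm}
\begin{proof}
Risks can be computed in polynomial time, so the problem is in $\mathcal{NP}$. We reduce from \textsc{3-Sat}.

\emph{Monotone nodes.} We use COPY nodes, which read one other node, and AND and OR nodes, which read two distinct other nodes. Every node will be read by at most two nodes. Larger fan-in and fan-out are obtained with binary trees. Set $\mu_{ij}=8$ if $i$ reads $j$, and $\mu_{ij}=1$ if $j$ reads $i$ but $i$ does not read $j$. Set $b_i=8t_i-\frac92$, where $t_i=2$ for AND and $t_i=1$ otherwise. If $c_i$ of the inputs of $i$ have value $1$, then
\begin{equation}\label{eq:monotone}
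\delta_i(s)=8(c_i-t_i)+\tfrac92+\eta_i ,
\end{equation}
where $\eta_i$ collects the terms with $\mu_{ij}=1$ and the loads. As long as $-4\le\eta_i\le2$, node $i$ wants the value $1$ if and only if $c_i\ge t_i$, as intended.

\emph{The formula.} For each literal, positive or negative, take two COPY nodes that read each other. In a fixed point they hold a common value, which can be $0$ or $1$. We call it the value of the literal. From these values, acyclic monotone circuits compute two nodes $P$ and $Q$:
\begin{itemize}
\item $P=1$ if and only if every variable and every clause has a literal of value~$1$;
\item $Q=1$ if and only if both literals of some variable have value $1$.
\end{itemize}
The formula is satisfiable if and only if some choice of values gives $P=1$ and $Q=0$.

\emph{Two negations.} Add nodes $y_1,y_2$ and the monotone nodes $x_1=\mathrm{OR}(y_1,P)$ and $x_2=\mathrm{AND}(y_2,Q)$. Give $x_1$ and $x_2$ load $2$, and all other nodes load $0$. For $\{i,j\}=\{1,2\}$ set
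\[
\mu_{y_ix_i}=1,\qquad\mu_{y_ix_j}=2,\qquad\mu_{x_jy_i}=1,\qquad b_{y_i}=-\tfrac12 .
\]
All entries of $\mu$ not yet specified are $0$. The drive of $y_i$ is $\frac12-s_{x_i}$, so $y_i$ wants the negation of $x_i$. Every monotone node has at most two entries $\mu_{ij}=1$, and the loads sum to $4$. Thus $-4\le\eta_i\le2$ holds in~\eqref{eq:monotone}.

In a fixed point we need $x_1=\neg x_1\vee P$ and $x_2=\neg x_2\wedge Q$. These equations are solvable if and only if $P=1$ and $Q=0$. Hence a fixed point exists if and only if the formula is satisfiable. Lemma~\ref{lem:wiring} applies with $R=18$ and gives maximum degree $20\cdot18^2=6480$. Lemma~\ref{lem:pad}(a) completes the reduction.
\end{proof}

\begin{remark}
Using Lemma~\ref{lem:pad}(b) in place of (a) makes the graph connected, at the cost of one vertex of large degree. So existence is also $\mathcal{NP}$-complete on connected graphs. Likewise, Theorem~\ref{thm:conv} below holds on connected graphs if the hub is initially secure.
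\end{remark}

\section{Equilibria for Special Graphs}\label{sec:special}

The local effect in Lemma~\ref{lem:wiring} needs friends who can be infected along two different routes. We now show that cycles are indeed what separates existence from non-existence. In this section $F\in(0,1]$ may be any real number.

\subsection{Trees}

The subtrees below an insecure vertex interact only through the total size of their common component. This is an aggregative game, and we use the following lemma. Its proof is the pseudo-potential argument of~\cite{dhz}, together with a standard comparison of maximizers.

\begin{lem}\label{lem:aggregate}
Let $W_1,\dots,W_p:\mathbb{N}_0\to\{0,\dots,n\}$ be nonincreasing functions that vanish above $n$. For $a=0,\dots,n$ there are vectors $x(a)\in\mathbb{N}_0^p$ such that
\[
x_i(a)=W_i\Big(a+\sum_{j\ne i}x_j(a)\Big)\qquad\text{for all }i,
\]
and such that $X(a)=\sum_ix_i(a)$ is nonincreasing in $a$. They can be computed in time polynomial in $n$ and $p$.
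\end{lem}
\begin{proof}
For $1\le t\le W_i(0)$, let $\tau_i(t)$ be the largest $z$ with $W_i(z)\ge t$. For $0\le x\le W_i(0)$, let $f_i(x)=\sum_{t=1}^x(\tau_i(t)+\frac12)$. Fix $z\in\mathbb{N}_0$. The $t$-th increment of $f_i(x)-zx$ is $\tau_i(t)+\frac12-z$. It is positive if $t\le W_i(z)$ and negative otherwise. Hence $W_i(z)$ is the unique maximizer of $f_i(x)-zx$.

Let $x(a)$ maximize
\[
\Phi_a(x)=\sum_if_i(x_i)-a\sum_ix_i-\sum_{i<j}x_ix_j
\]
over all integer vectors with $0\le x_i\le W_i(0)$. Optimality in coordinate $i$ is the required equation. For $a<a'$, add the inequalities $\Phi_a(x(a))\ge\Phi_a(x(a'))$ and $\Phi_{a'}(x(a'))\ge\Phi_{a'}(x(a))$. The result is $(a'-a)(X(a)-X(a'))\ge0$. Finally,
\[
\Phi_a(x)=\sum_i\Big(f_i(x_i)-x_i\Big(a+\sum_{j<i}x_j\Big)\Big),
\]
so a maximizer can be found by dynamic programming over the prefix sums.
\end{proof}

\begin{thm}\label{thm:forest}
Every game on a forest has an FNE. For rational $F$ and $T$, one can be computed in polynomial time.
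\end{thm}
\begin{proof}
Components can be treated separately, so let $G$ be a rooted tree. By Lemma~\ref{lem:risk}, the risk of $v$ is
\[
\rho_v(k,d)=k+\varphi_v\big((d-1)k+1\big).
\]
For $d\ge1$ this is nondecreasing in $k$ and $d$. If $d=0$, then $k=1$ and the risk takes its least possible value $1$. So the risk never grows when $k$ and $d$ decrease.

Let $V_v$ be the vertex set of the subtree rooted at $v$. The \emph{context} of $v$ in a profile $U$ is the size of the component of its parent in $G[U\setminus V_v]$. It is $0$ if the parent is secure or $v$ is the root. The risks of the players in $V_v$ depend only on $U\cap V_v$ and on the context of $v$.

Working upward from the leaves, we construct a profile $E_v(a)$ on $V_v$ for each $a\in\{0,\dots,n-|V_v|\}$. Let $W_v(a)$ be the size of the component of $v$ within $E_v(a)$, or $0$ if $v$ is secure. For larger $a$, put $W_v(a)=0$. We maintain two properties:
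\begin{enumerate}
\item[(1)] under $E_v(a)$ and context $a$, all players in $V_v$ are content;
\item[(2)] $W_v$ is nonincreasing.
\end{enumerate}

Let $v$ have children $1,\dots,p$, where $p\ge0$. Define
\[
k(a)=a+1+\sum_iW_i(0),\qquad d(a)=\min\{a,1\}+|\{i:W_i(0)>0\}| .
\]
Then $\rho_v(k(a),d(a))$ is the risk of $v$ in context $a$ when each child $i$ uses $E_i(0)$.

\emph{Case (A): $\rho_v(k(a),d(a))>T$.} Make $v$ secure and use $E_i(0)$ for each child. The children have context $0$, so (1) holds by induction and by the case assumption. Here $W_v(a)=0$.

\emph{Case (B): $\rho_v(k(a),d(a))\le T$.} Make $v$ insecure. Take $x=x(a+1)$ from Lemma~\ref{lem:aggregate}, applied to $W_1,\dots,W_p$. For child $i$ use $E_i(z_i)$, where $z_i=a+1+\sum_{j\ne i}x_j$. This is defined, since $x_j\le|V_j|$ gives $z_i\le n-|V_i|$. As $W_j(z_j)=x_j$ for all $j$, the context of child $i$ is indeed $z_i$. So all proper descendants of $v$ are content. Moreover, $x_i\le W_i(0)$ for all $i$. The component of $v$ thus has size at most $k(a)$, and $v$ has at most $d(a)$ insecure neighbors. Hence $v$ is content too. Here $W_v(a)=1+X(a+1)$.

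Since $k(a)$ and $d(a)$ are nondecreasing, Case~(B) applies to an initial segment of the values of $a$. On that segment $W_v$ is nonincreasing by Lemma~\ref{lem:aggregate}, and afterwards it is $0$. This proves (2).

At the root, the profile for context $0$ is an FNE. The construction handles $O(n^2)$ pairs $(v,a)$, each in polynomial time.
\end{proof}

\subsection{One Cycle}

On a single cycle, two players can already be made to play matching pennies.

\begin{thm}\label{thm:cycle}
For every $F\in(0,1]$ there is an instance of maximum degree four with exactly one cycle that has no FNE. There is also a connected instance with exactly one cycle that has no FNE.
\end{thm}
\begin{proof}
Fix an integer $\ell\ge12/F^2$. Take a cycle with $2\ell-2$ vertices, and two nonadjacent vertices $x$ and $y$ on it. Attach a pendant path with $\ell$ vertices to $x$, and two leaves to $y$. The graph has $3\ell$ vertices. The degree of $x$ is three, the degree of $y$ is four, and all other degrees are at most two. Let
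\[
T=3\ell+5F\ell\quad\text{(absolute)},\qquad T=3\ell+\tfrac F4(6\ell+3)\quad\text{(relative)}.
\]
By~\eqref{eq:tree}, a player other than $x$ and $y$ has risk at most $3\ell+F(3\ell+1)$ in the absolute model, and at most $3\ell+\frac F2(3\ell+1)$ in the relative model. All these players are passive, and hence insecure in any FNE.

It remains to compute the risks of $x$ and $y$. If one of them is secure, the component of the other is a tree, and~\eqref{eq:tree} holds with equality. If $y$ is insecure, removing $x$ leaves a part of size $\ell$, and a part of size $2\ell-1$ that contains two neighbors of $x$. If $x$ is insecure, removing $y$ leaves two singletons, and a part of size $3\ell-3$ that contains two neighbors of $y$. This gives the following values.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cl|cc|cc}
player & other player & $k$ & $\sum(k-k_u)$ & $r-T$, absolute & $r-T$, relative\\\hline
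$x$ & secure & $3\ell-3$ & $6\ell-5$ & $F(\ell-5)-3$ & $\frac F{12}(6\ell-29)-3$\\
$x$ & insecure & $3\ell$ & $4\ell+2$ & $-F(\ell-2)$ & $-\frac F{12}(2\ell+1)$\\
$y$ & secure & $2\ell-1$ & $6\ell-2$ & $-(1-F)\ell-1-2F$ & $-\ell-1-\frac54F$\\
$y$ & insecure & $3\ell$ & $6\ell+4$ & $F(\ell+4)$ & $\frac F4$
\end{tabular}
\end{center}

As $F\ell\ge12$, the signs of $r-T$ in the four rows are $+,-,-,+$ in both models. So $x$ strictly prefers to do the same as $y$, while $y$ strictly prefers to do the opposite of $x$. No profile satisfies both.

Finally, $T-3\ell\ge\frac32F\ell\ge18/F\ge3+4/F$. Parts (a) and (b) of Lemma~\ref{lem:pad} yield the two instances.
\end{proof}

\subsection{Discussion}

The two players have different motives. Player $x$ inoculates only when this shields its friends, and it cannot shield those on the cycle while $y$ leaves another route open. Player $y$ inoculates only when the threat is large, which it is when $x$ connects the long path to the cycle. The first motive cannot arise in a forest, where a player's inoculation always separates its friends from one another.

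Note also that the Windfall of Friendship of~\cite{mpsw} is defined through the worst FNE. It is undefined for the instances above, and by Theorem~\ref{thm:np} it is $\mathcal{NP}$-complete to decide whether it is defined for a given instance.

\section{On Mixed Equilibria}\label{sec:mixed}

Existence is restored if the players may randomize independently. Call a mixed profile \emph{nearly stable} if every strategy used with positive probability has expected perceived cost at most $L/(2n)$ above that of the other strategy. Every mixed equilibrium is nearly stable.

We use the following theorem of Deligkas et al.~\cite[Theorem~2.1]{dfhm}. An instance of \textsc{Pure-Circuit} consists of nodes and of constraints, each on three distinct nodes $u,v,w$. Every node is an output of exactly one constraint. The task is to give each node a value in $\{0,1,\bot\}$ such that all constraints hold. There are two types.
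\begin{itemize}
\item NOR, with inputs $u,v$ and output $w$. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item PURIFY, with input $u$ and outputs $v,w$. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
\end{itemize}
This problem is PPAD-complete.

\begin{thm}\label{thm:mixed}
Finding a nearly stable mixed profile is PPAD-hard.
\end{thm}
\begin{proof}
Build a threshold network on the nodes of a \textsc{Pure-Circuit} instance. For a NOR constraint let $\delta_w=\frac12-s_u-s_v$. For a PURIFY constraint let $\delta_v=2s_u-\frac12$ and $\delta_w=2s_u-\frac32$. Apply Theorem~\ref{thm:universal}, and consider a nearly stable profile of the resulting instance.

By (i) and Lemma~\ref{lem:risk}, all players other than the gates are insecure with probability one. Let $p_i$ be the probability that gate $i$ is insecure. Drives are affine, so the expected drive of $i$ is $\delta_i(p)$. If $\delta_i(p)\ge\frac12$, then (ii) gives $\mathbb{E}[T-r_i]\ge\frac3{20}\sigma>1$, and therefore $p_i=1$. In the same way, $\delta_i(p)\le-\frac12$ implies $p_i=0$.

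Give node $i$ the value $p_i$ if $p_i\in\{0,1\}$, and the value $\bot$ otherwise. The NOR constraints hold. In a PURIFY constraint, $p_u\ge\frac12$ forces $p_v=1$, and $p_u\le\frac12$ forces $p_w=0$. If $p_u\in\{0,1\}$, then both outputs are forced to equal $p_u$.
\end{proof}

\section{Convergence}\label{sec:convergence}

A slow or cyclic run of the dynamics might be blamed on a badly chosen start or order of play. We rule out both explanations. The start will be the completely insecure network, and the order will not matter.

We consider deterministic Turing machines confined to a tape with $p$ cells, given together with their initial configuration. Deciding whether such a machine halts is PSPACE-complete. We may assume that every step moves the head and changes the scanned symbol. For the latter, give each cell an extra bit that is flipped at each visit and otherwise ignored.

\begin{lem}\label{lem:machine}
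From such a machine one can construct in polynomial time a threshold network, with weights and thresholds bounded by a polynomial, that behaves as follows from the all-ones state. If the machine halts after $\tau$ steps, every maximal sequence of moves has length exactly $12\tau$. Otherwise, every maximal sequence is infinite.
\end{lem}
\begin{proof}
\emph{Simulation with self-loops.} We first allow the drive of a node to depend on its own value. There is a \emph{register} for each pair (control state, head position) and for each pair (cell, symbol). A configuration is encoded by giving the value $1$ to exactly those registers that describe it.

A \emph{transition} $t$ is specified by a nonhalting control state, a head position and a scanned symbol. It switches off the two registers describing these data. It switches on two other registers, for the new state and position and for the new symbol. Let $\lambda_t\in\{0,\dots,4\}$ be the number of ones among the first two registers plus the number of zeros among the other two. This is an affine function of the network state. Add a node $e_t$ for each transition. Writing nodes for their values, the drives of a register $x$ and of a node $e_t$ are
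\begin{align*}
\delta_x&=x+\sum_{t\text{ switches }x\text{ on}}e_t-\sum_{t\text{ switches }x\text{ off}}e_t-\tfrac12,\\
\delta_{e_t}&=\lambda_t+3e_t-4\sum_{t'\ne t}e_{t'}-\tfrac72 .
\end{align*}

Suppose that the registers encode a configuration and all $e_t$ are $0$. Then all registers are content, and $e_t$ is discontented if and only if $\lambda_t=4$. This holds exactly for the transition $t$ that applies to the configuration. So a halting configuration is a fixed point, and otherwise the only possible move sets $e_t=1$.

While $e_t=1$, all other $e_{t'}$ are content with the value $0$. The discontented registers are those of $t$ that have not been switched yet. The node $e_t$ remains content until $\lambda_t=0$. At that point it is the only discontented node, and its move completes the encoding of the next configuration.

Each machine step thus takes six moves in any order of play. Moreover, these runs are \emph{persistent}: a discontented node remains discontented until it moves.

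\emph{Removing self-loops.} Replace each node $i$ by two nodes $u_i$ and $u'_i$. Give $u_i$ the drive $\delta_i(u')$, and give $u'_i$ the drive $u_i-\frac12$. No node now reads itself. Start with $u=u'$ equal to the encoding of the initial configuration.

We claim that $u'$ follows a run of the old network, and that $u_i\ne u'_i$ holds only if $i$ is discontented in the state $u'$. Assume this at some moment. If $u_i\ne u'_i$, then $u_i$ is content and $u'_i$ is not. The move of $u'_i$ is then a move of the old network, and it preserves the claim by persistence. If $u_i=u'_i$, then $u'_i$ is content, and $u_i$ can move exactly when $i$ is discontented in $u'$. This move also preserves the claim. It follows that each old move takes two new moves. It also follows that a fixed point is reached exactly when $u'$ is a fixed point of the old network.

\emph{The initial state.} For each node whose initial value is $0$, substitute $1-s_j$ for $s_j$ in all drives, and negate the drive of that node. This gives an isomorphic threshold network whose initial state is all ones.
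\end{proof}

\begin{thm}\label{thm:conv}
Consider best-response sequences that start with all players insecure.
\begin{enumerate}
\item[(a)] It is PSPACE-complete to decide whether some sequence reaches an FNE. The same holds for deciding whether every maximal sequence does, and whether the round-robin sequence does.
\item[(b)] There are a constant $c>0$ and instances with arbitrarily large $n$ in which every maximal sequence reaches an FNE, but only after at least $2^{n^c}$ steps.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:universal} to the network of Lemma~\ref{lem:machine}. The all-ones state becomes the completely insecure profile. Each of the three questions in (a) has a positive answer if and only if the machine halts, which proves hardness.

For membership, a profile and a step counter fit into polynomial space. So we can guess a sequence that reaches an FNE. We can also guess a sequence of $2^n$ steps, which must repeat a profile and therefore witnesses an infinite sequence. Savitch's theorem removes the nondeterminism. The round-robin sequence can be simulated directly for $2^n$ rounds.

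For (b), take a binary counter on $p$ cells. It halts after $2^{\Omega(p)}$ steps, and the instance has $n\le p^{O(1)}$ players.
\end{proof}

If we may choose the order of the round-robin sequence and its starting profile, no loads are needed, and the degrees become bounded.

\begin{thm}\label{thm:rr}
Given an instance of maximum degree at most $6480$, a profile and an order of the players, it is PSPACE-complete to decide whether round-robin best responses reach an FNE. When they do, they may need $2^{n^{\Omega(1)}}$ rounds.
\end{thm}
\begin{proof}
Membership follows as before. For hardness, take a polynomial-size circuit that maps each configuration of the machine to its successor, and each halting configuration to itself. Represent every bit together with its negation, so that the circuit becomes monotone. Build it from the monotone nodes in the proof of Theorem~\ref{thm:np}, with output nodes distinct from the input nodes. Make each input node a COPY of the corresponding output node. All loads are $0$, so~\eqref{eq:monotone} holds with $0\le\eta_i\le2$. Apply Lemma~\ref{lem:wiring} with $R=18$, and then Lemma~\ref{lem:pad}(a).

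Initially, the inputs encode the initial configuration and all passive players are insecure. In each round, the non-input nodes play in topological order, followed by the inputs. One round then performs one step of the machine. If the machine never halts, some player switches in every round. If it halts after $\tau$ steps, an FNE is reached in round $\tau$ or $\tau+1$. A binary counter again gives the lower bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The selfish inoculation game owes its stability to the fact that all players in a component face the same threat. Friendship breaks this symmetry, and we have shown that an arbitrarily small friendship factor suffices to encode any threshold network. On general graphs, equilibria need not exist, their existence is hard to decide, and the dynamics can carry out any polynomial-space computation. On forests an equilibrium always exists and can be found efficiently.

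Some questions remain. Meier et al.~\cite{mpsw} treat networks of maximum degree two, and our counterexample has maximum degree four. We do not know whether degree three guarantees an FNE. We also do not know whether best responses always converge on trees. Finally, our results concern the worst case. It would be interesting to explain why the small-world graphs simulated in~\cite{mpsw} behave so much better.

\end{document}
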